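\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\cost}{cost}

\title{Arbitrary degree sequences, a logarithmic Sobolev inequality, and the switch Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{switch} Markov chain is the usual way to sample a graph with prescribed degrees. It was recently shown to be rapidly mixing on every degree sequence, with the bounds $O(n^6)$ for bipartite and $O(n^8)$ for simple graphs on $n$ vertices. Both bounds multiply the relaxation time by the logarithm of the number of realizations, and in the worst case this product has order at least $n^6$.

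\medskip

We prove a logarithmic Sobolev inequality that holds for every graphic degree sequence, and deduce that the chain always mixes in $O(n^5\log^7 n)$ steps. Some degree sequences require $\Omega(n^4\log n)$ steps. The proof exposes the graph one vertex at a time, and it measures non-stability instead of excluding it.
\end{abstract}

\section{Introduction}

\subsection{Previous results on the mixing time of the switch Markov chain}

A uniformly random graph with a given degree sequence is a basic null model for networks. In practice it is sampled by starting from any graph with these degrees and applying many small random changes. This paper is about how many changes are needed.

Let $\cG(\bm d)$ be the set of labelled \textbf{realizations} of the degree sequence $\bm d$. Following~\cite{half}, we call degree sequences of simple graphs \textbf{unconstrained}, to distinguish them from bipartite ones.

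\begin{definition}[switch]
Let $a,b,u,v$ be distinct vertices such that $au,bv$ are edges and $av,bu$ are non-edges. A \emph{switch} replaces $au,bv$ by $av,bu$. In the bipartite case it has to respect the color classes.
\end{definition}

The \textbf{switch Markov chain} on $n$ vertices performs each available switch with probability $\frac16\binom n4^{-1}$, and otherwise stays put. Kannan, Tetali, and Vempala~\cite{ktv} asked whether it always mixes in polynomial time. This was proved for regular~\cite{cdg}, strongly stable~\cite{ak}, and $P$-stable~\cite{unified} degree sequences. Erdős, Győri, Mezei, Miklós, and Soltész~\cite{half} went beyond stability, with the bound $O(n^8)$ for degree sequences at bounded distance from that of the half-graph.

The question was settled in 2026. Fu, Qin, and Wang~\cite{fqw} proved the bound $O(n^6)$ for all bipartite degree sequences, and a preprint of OpenAI~\cite{oai} proves $O(n^8)$ for all unconstrained ones. For bounded degrees even the order of the mixing time is known~\cite{ty,rob}. For general degree sequences, the quantitative question remains.

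\begin{question}\label{q}
What is the order of the worst-case mixing time of the switch Markov chain over all degree sequences of length $n$?
\end{question}

\subsection{Simple examples}\label{sec:examples}

The composition of two bipartite graphs joins the first color class of the first graph completely to the second color class of the second. As observed in~\cite{half}, the composition of $n/4$ copies of $2K_2$ has $n/4$ independent switches and no others. The chain is then a walk on a hypercube in which each coordinate flips with probability $\Theta(n^{-4})$. Its mixing time is $\Theta(n^4\log n)$.

Next, compose a single $2K_2$ with a regular bipartite graph of density $\frac12$. The relaxation time is $\Omega(n^4)$ and $\log|\cG(\bm d)|=\Theta(n^2)$. Hence the standard estimate of the mixing time by the product of these two quantities cannot give a general bound below $n^6$.

Finally, take the half-graph with edges $a_ib_j$ $(1\le i\le j\le m)$, and delete $a_1b_m$. The resulting degree sequence has exponentially many realizations~\cite{half}. The vertex $a_1$ has only $m$ possible neighborhoods, but the one that misses $b_m$ occurs in a single realization. So a vertex with few possible neighborhoods can still carry a lot of information. This is the main difficulty in our proof.

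\subsection{Results}

Expectations refer to the uniform distribution on $\cG(\bm d)$. For $g:\cG(\bm d)\to\mathbb R$ let
\[
\Ent(g^2)=\bE\Big[g^2\log\frac{g^2}{\bE g^2}\Big],\qquad
\cE(g)=\frac1{|\cG(\bm d)|}\sum_{\{G,G'\}}\big(g(G)-g(G')\big)^2,
\]
where the sum runs over the unordered pairs of realizations that differ by a switch. Throughout, $n\ge4$, and $C$ is an absolute constant whose value may change from line to line.

\begin{theorem}\label{thm:lsi}
For every unconstrained graphic degree sequence on $n$ vertices and every $g$,
\[
\Ent(g^2)\le Cn\log^6n\cdot\cE(g).
\]
For a bipartite degree sequence with color classes $A$ and $B$, where $|A|+|B|=n$, the same holds with the constant $C\min\{|A|,|B|\}\log^6n$.
\end{theorem}

\begin{theorem}\label{thm:main}
On every unconstrained or bipartite graphic degree sequence on $n$ vertices, the mixing time of the switch Markov chain satisfies
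\[
\tau(\varepsilon)\le C\big(n^5\log^7n+n^4\log\varepsilon^{-1}\big).
\]
\end{theorem}

This does not answer Question~\ref{q} completely: a factor $n\log^6n$ separates Theorem~\ref{thm:main} from the first example. The variance inequality of~\cite{fqw,oai} (Theorem~\ref{thm:pairs} below) is an input to our proof. The bipartite statements depend only on the version in~\cite{fqw}.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:major} introduces the slack and the wide intervals of a degree sequence. The latter play the role of the steps of a half-graph.
\item Section~\ref{sec:markov} collects the known facts about the chain that we use.
\item Section~\ref{sec:token} shows that either the spectral gap is large, or some vertices have nearly determined neighborhoods.
\item Section~\ref{sec:proof} bounds the information carried by one neighborhood, and proves both theorems.
\item Section~\ref{sec:conclusion} compares the results with earlier ones and states a conjecture.
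\end{itemize}

\section{Properties of majorization}\label{sec:major}

\subsection{Slack and area}

In this section $\bm x,\bm y$ are non-increasing sequences of non-negative integers, indexed by $[m]=\{1,\dots,m\}$. Let $x[t]=x_1+\dots+x_t$. We write $\bm x\preceq\bm y$ if $x[t]\le y[t]$ for all $t$, with equality for $t=m$.

\begin{lemma}[see Berger~\cite{berger}]\label{lem:berger}
If $\bm x\preceq\bm y$, then $|\cG(\bm x)|\ge|\cG(\bm y)|$.
\end{lemma}
\begin{proof}
It suffices to move one unit of degree from $a$ to $b$, where $y_a\ge y_b+2$. Fix everything except the way the vertices adjacent to exactly one of $a,b$ are divided between them. A term $\binom{i+j}{i}$ with $i\ge j+2$ is replaced by $\binom{i+j}{i-1}$, which is not smaller.
\end{proof}

\begin{definition}
For a graphic $\bm x$ and integers $0\le t\le m$ and $0\le s<s'\le m$, the \emph{slack} and the \emph{area} are
\[
k_x(t)=\sum_c\min\{x_c,|[t]\setminus\{c\}|\}-x[t],\qquad
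\area_x(s,s')=\sum_c\big(\min\{x_c-s,\ s'-1-x_c\}\big)^+ .
\]
The \emph{position} of the vertex $c$ is $r_c=x_c+1$ if $c\le x_c$, and $r_c=x_c$ otherwise.
\end{definition}

The slack is a variant of the Erdős--Gallai difference (cf.~\cite{barrus}). It generalizes the amount of flow crossing a cut in the flow representation of~\cite{half}. Let $N(c)$ and $N[c]$ be the open and closed neighborhoods of $c$. Since $x[t]=\sum_c|N(c)\cap[t]|$, every realization of $\bm x$ satisfies
\begin{equation}\label{eq:slack}
k_x(t)=\sum_c\min\big\{|N(c)\setminus[t]|,\ |[t]\setminus N[c]|\big\}\ge0 .
\end{equation}
The positions are non-increasing, and $[r_c]\setminus\{c\}$ consists of the first $x_c$ vertices other than $c$. Adding $|\{c\le t: c\le x_c\}|$ to both terms in the definition of the slack gives
\begin{equation}\label{eq:slack2}
k_x(t)=\sum_c\min\{r_c,t\}-\sum_{c\le t}r_c .
\end{equation}

\begin{lemma}\label{lem:perturb}
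Let $\bm x\preceq\bm y$ be graphic, with $y[t]-x[t]\le f$ for all $t$. Then
\[
y[t]-x[t]\le k_x(t)\le k_y(t)+2f,\qquad |\area_x(s,s')-\area_y(s,s')|\le2f .
\]
\end{lemma}
\begin{proof}
For real $\xi$ we have $\sum_c(x_c-\xi)^+=\max_t(x[t]-\xi t)$. So replacing $\bm x$ by $\bm y$ increases this sum, and decreases $\sum_c\min\{x_c,\xi\}$, by an amount in $[0,f]$. The area is a combination of three sums of the first kind, with coefficients $1,-2,1$. This proves the last inequality. For $t\ge1$,
\[
k_x(t)+x[t]=\max\Big\{\sum_c\min\{x_c,t-1\},\ \sum_c\min\{x_c,t\}-t\Big\}.
\]
Hence $0\le k_x(t)+x[t]-k_y(t)-y[t]\le f$. The remaining claims follow, as $k_y(t)\ge0$.
\end{proof}

\subsection{Wide intervals}

\begin{definition}
Let $f\ge1$. An interval of vertices $(s,s']=\{s+1,\dots,s'\}$ is \emph{$f$-wide} for $\bm x$ if
\[
\area_x(s,s')\ge128\,\big(k_x(s)+k_x(s')+f\big).
\]
\end{definition}

\begin{lemma}\label{lem:wide}
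Let $\rho(t)=|\{c:r_c>t\}|$. If $(s,s']$ is $f$-wide, then $r_{s+1}>\rho(s')$ and $r_{s'}<\rho(s)$. Consequently, $\bm x$ is not constant on any interval that contains two disjoint $f$-wide intervals.
\end{lemma}
\begin{proof}
Let $Y=\{c:s<r_c\le s'\}$. By~\eqref{eq:slack2},
\[
\sum_{s<c\le s'}r_c+k_x(s')-k_x(s)
=(s'-s)\rho(s')+\sum_{c\in Y}(r_c-s)
=(s'-s)\rho(s)-\sum_{c\in Y}(s'-r_c).
\]
Both sums over $Y$ are at least $\area_x(s,s')>k_x(s)+k_x(s')$. So the average position on $(s,s']$ lies strictly between $\rho(s')$ and $\rho(s)$.

If $(s_1,s_1']$ and $(s_2,s_2']$ are $f$-wide and $s_1'\le s_2$, then $r_{s_1+1}>\rho(s_1')\ge\rho(s_2)>r_{s_2'}$. These two positions differ by at least $2$, so $x_{s_1+1}>x_{s_2'}$.
\end{proof}

\section{The switch Markov chain}\label{sec:markov}

Let $\theta=\frac16\binom n4^{-1}$. The chain is irreducible, symmetric and lazy, and its Dirichlet form is $\theta\cE$. The mixing time $\tau(\varepsilon)$ is the least number of steps after which, from every initial state, the total variation distance from the uniform distribution is at most $\varepsilon$.

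\begin{lemma}[Diaconis and Saloff-Coste~\cite{dsc}]\label{lem:dsc}
If $\Ent(g^2)\le\alpha\cE(g)$ and $\Var(g)\le\cE(g)$ for all $g$, where $\alpha\ge1$, then
\[
\tau(\varepsilon)\le C\theta^{-1}\big(\alpha\log\log(3|\cG(\bm d)|)+\log\varepsilon^{-1}\big).
\]
\end{lemma}

\begin{lemma}[Rothaus; see {\cite[Lemma 5.1.4]{bgl}}]\label{lem:rothaus}
For every function $u$ on a finite probability space and every real $c$, we have $\Ent((u+c)^2)\le\Ent(u^2)+2\bE u^2$.
\end{lemma}

As in~\cite{half}, we identify a bipartite graph with color classes $A,B$ with the simple graph obtained by making $A$ a clique. The degree sums on $A$ and $B$ then differ by $|A|(|A|-1)$. This forces $A$ to be a clique and $B$ to be independent in every realization, so the two Markov chains are the same.

From now on all degree sequences are unconstrained, and they come with a set $A$ of vertices. In the bipartite case $A$ is the smaller color class. Otherwise it is the whole vertex set.

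For distinct vertices $a,b$ of a realization $G$ let
\[
P_{ab}=N(a)\setminus N[b],\qquad n_{ab}=|P_{ab}|+|P_{ba}|,\qquad \cross(a,b)=\min\{|P_{ab}|,|P_{ba}|\}.
\]
Note that $|P_{ab}|-|P_{ba}|=d_a-d_b$. The \emph{$ab$-fiber} of $G$ consists of the realizations obtained by dividing $P_{ab}\cup P_{ba}$ between $a$ and $b$ in every way that preserves the degrees. Let $\Var_{ab}(g)$ be the variance of $g$ on this fiber.

\begin{theorem}[\cite{fqw,oai}]\label{thm:pairs}
For every $g$, we have $\Var(g)\le\sum_{\{a,b\}\subseteq A}\bE\Var_{ab}(g)$.
\end{theorem}

The bipartite case is Lemma~4.1 with Theorem~5.1 of~\cite{fqw}. The unconstrained case is the central estimate $H^2\succeq H$ of~\cite{oai}. There $H$ is the operator of the right-hand side, and its kernel consists of the constants.

Let $\Gamma_{ab}(G)=\frac12\sum_{G'}(g(G)-g(G'))^2$, where $G'$ arises from $G$ by exchanging an element of $P_{ab}$ with an element of $P_{ba}$. Every switch is such an exchange for exactly two pairs, so $\sum_{\{a,b\}}\bE\Gamma_{ab}=2\cE(g)$. A fiber with more than one element is a Johnson graph, whose Laplacian has spectral gap $n_{ab}\ge2$ (see~\cite{ds}, and~\cite{ck} for its use with switches). Therefore, with $0/0=0$,
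\begin{equation}\label{eq:gap}
\Var(g)\le\sum_{\{a,b\}\subseteq A}\bE\frac{\Gamma_{ab}}{n_{ab}}\le\cE(g).
\end{equation}

\section{Token representation}\label{sec:token}

Fix three vertices $a,b,c$. Condition on the graph induced by the other vertices, and on the number of neighbors that each of them has in $\{a,b,c\}$. We use the description of the resulting class of realizations given in~\cite{fqw,oai}.
\begin{itemize}
\item An outside vertex with exactly one neighbor in the triple is a \textbf{particle} at that neighbor. An outside vertex with exactly two is a \textbf{hole} at the third vertex.
\item The number of edges inside the triple is fixed. A single edge is a hole at the vertex it misses. A path of two edges is a particle at its center.
\end{itemize}
Particles and holes are labelled \textbf{tokens}. Let $p_x$ and $q_x$ be the numbers of particles and holes at $x$. The class consists of all placements of the tokens with prescribed differences $p_x-q_x$.

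A switch counted by $\Gamma_{xy}$ either exchanges two tokens of the same kind between $x$ and $y$, or moves a particle and a hole together from one of them to the other. Furthermore, $n_{ab}$ is the number of tokens at $a$ or $b$, and $\cross(a,c)=\min\{p_c+q_a,\ q_c+p_a\}$.

\begin{lemma}\label{lem:reroute}
For distinct $a,b,c$ we have $\bE\big[\cross(a,c)\,\Gamma_{ab}/n_{ab}\big]\le C\,\bE[\Gamma_{ac}+\Gamma_{bc}]$.
\end{lemma}
\begin{proof}
Take a realization $G$ with $w=\cross(a,c)>0$, and a switch between $a$ and $b$. Put $\nu=n_{ab}$, so the switch has weight $w/\nu$. We replace it by a random path of at most four switches involving $c$, using uniformly chosen helper tokens. By the Cauchy--Schwarz inequality, it suffices to show that every switch involving $c$ receives expected total weight $O(1)$.

Fix the receiving switch, the case below, and the place of the switch on the path. These data determine all token counts of $G$. They determine $G$ and the path once we also specify the \emph{idle} tokens, which are those used by the path but not by this switch.

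Suppose first that a particle and a hole move from $x$ to $y$, where $\{x,y\}=\{a,b\}$.
\begin{itemize}
\item \textbf{Case 1}: $w\le2\nu$. Move them to $c$, then to $y$. No token is idle, and the weight is at most $2$.
\item \textbf{Case 2}: $w>2\nu$. Then $p_c,q_c>w/2>\nu$. Move a helper particle and a helper hole from $c$ to $y$, and move the original two tokens to $c$. Then exchange the two particles, and finally the two holes. At each step two tokens are idle, and at least one of them is at $a$ or $b$. So they can be chosen in $O(\nu\max\{p_c,q_c\})$ ways, and each choice contributes $w/(\nu p_cq_c)$.
\end{itemize}
Suppose next that a particle $i$ at $a$ is exchanged with a particle $j$ at $b$. The case of two holes is symmetric.
\begin{itemize}
\item \textbf{Case 3}: $p_c\ge w/2$. Take a helper particle $l$ at $c$. Exchange $i$ with $l$, then $i$ with $j$, then $j$ with $l$.
\item \textbf{Case 4}: $p_c<w/2$, so $q_a>w/2$. Take a helper hole $l$ at $a$. Move $i,l$ to $b$ through $c$, and then move $j,l$ to $a$ through $c$.
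\end{itemize}
In the last two cases the single idle token is always at $a$ or $b$. There are $O(\nu)$ choices for it, and each contributes at most $(w/\nu)(2/w)$.
\end{proof}

Let $\bm d$ be non-increasing, with positions $r_c$. For a vertex $b$ let
\[
J_b=[r_b]\setminus\{b\},\qquad f_b(G)=|N_G(b)\triangle J_b|.
\]
Thus $J_b$ is the neighborhood that the Havel--Hakimi algorithm would give to $b$.

\begin{lemma}\label{lem:thin}
There are $\lambda\ge1$ and a non-empty $M\subseteq A$ such that, for every function $g$ and every realization $G$,
\[
\Var(g)\le\frac C\lambda\,\cE(g)\qquad\text{and}\qquad\frac1{|M|}\sum_{b\in M}f_b(G)\le8\lambda .
\]
\end{lemma}
\begin{proof}
We have $\cross(a,c)=\min\{d_a,d_c\}-\one_{c\in N(a)}-|N(a)\cap N(c)|$. Summing over $c$,
\[
\sum_{c\ne a}\cross(a,c)=\sum_{c\ne a}\min\{d_a,d_c\}-\sum_{j\in N(a)}d_j
\ge\sum_{c\ne a}\min\{d_a,d_c\}-\sum_{j\in J_a}d_j=k_d(r_a).
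\]
For the last equality, note that the sum in the definition of $k_d(r_a)$ equals $\sum_c\min\{d_a,d_c\}$ if $a\le d_a$, and is smaller by $d_a$ if $a>d_a$.

Let $D_a=\sum_{c\ne a}\bE\Gamma_{ac}$, so that $\sum_aD_a=4\cE(g)$. Sum Lemma~\ref{lem:reroute} over $c$, and use $\cross(a,b)\le n_{ab}$ for the term $c=b$. This gives
\begin{equation}\label{eq:star}
k_d(r_a)\,\bE\frac{\Gamma_{ab}}{n_{ab}}\le C(D_a+D_b).
\end{equation}

Let $M_a(\lambda)=\{b\in A:|d_b-d_a|\le\lambda\}$, and call $a\in A$ \emph{$\lambda$-thin} if $k_d(r_a)<\lambda|M_a(2\lambda)|$. Suppose that no vertex is $\lambda$-thin. The pairs with $|d_a-d_b|>\lambda$ have $n_{ab}>\lambda$, so they contribute at most $2\cE(g)/\lambda$ to the sum in~\eqref{eq:gap}. For the other pairs, $M_a(2\lambda)$ contains both $M_a(\lambda)$ and $M_b(\lambda)$. Hence~\eqref{eq:star} yields
\[
\bE\frac{\Gamma_{ab}}{n_{ab}}\le\frac C\lambda\Big(\frac{D_a}{|M_a(\lambda)|}+\frac{D_b}{|M_b(\lambda)|}\Big).
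\]
Summing, we get $\Var(g)\le C\cE(g)/\lambda$.

Now take the least $\lambda\in\{1,2,4,\dots\}$ for which a $\lambda$-thin vertex $a$ exists, and let $M=M_a(2\lambda)$. The variance bound follows from the previous paragraph applied to $\lambda/2$, or from~\eqref{eq:gap} if $\lambda=1$.

For $b\in M$, the sets $[r_a]\setminus\{b\}$ and $J_b$ are nested, and their sizes differ by at most $2\lambda+1$. So $f_b(G)$ is at most $2(2\lambda+1)$ plus twice the term of $b$ in~\eqref{eq:slack} for $t=r_a$. Therefore $\sum_{b\in M}f_b(G)\le6\lambda|M|+2k_d(r_a)\le8\lambda|M|$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lsi} and~\ref{thm:main}: exposing one vertex at a time}\label{sec:proof}

\subsection{Overview of the proof}

Conditioning on $N(b)$ leaves a uniformly random realization of a degree sequence on $n-1$ vertices. This allows an induction in the manner of Lee and Yau~\cite{ly}. We show that for a suitable $b$, the entropy carried by $N(b)$ is $O(\log^6n)\cdot\cE(g)$.

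Fix a vertex $b$ and write $J=J_b$. Let $\mu_b$ be the distribution of $N(b)$, and let
\[
\cost_b(G)=\log\frac{\mu_b(J)}{\mu_b(N_G(b))}.
\]
By the third example of Section~\ref{sec:examples}, the cost can be linear in $n$ even if $f_b(G)=2$. The next lemma says that a function which puts its weight on such realizations must have large energy.

\begin{lemma}\label{lem:vertex}
For every vertex $b$ and every $h:\cG(\bm d)\to\mathbb R$,
\[
\bE[h^2\cost_b]\le C\log^5n\,\Big(\bE[h^2(f_b+\log n)]+\cE(h)\Big).
\]
\end{lemma}

We first bound the cost by the number of wide intervals that $N(b)$ jumps over. Then we show that long jumps can be undone by many switches.

Let $\bm z=\bm d-\one_J$ on the $m=n-1$ vertices other than $b$. Relabel these vertices by $[m]$ in non-increasing order of $\bm d$, putting the elements of $J$ last among vertices of equal degree. Then both $\bm d$ and $\bm z$ are non-increasing. Until the end of the proof of Lemma~\ref{lem:vertex}, the symbols $k$, $\area$, $r_c$ and $\rho$ refer to $\bm z$.

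Let $S$ be a possible neighborhood of $b$. The sequence $\bm d-\one_S$ arises from $\bm z$ by replacing pairs of entries $(d_u-1,d_v)$ by $(d_u,d_v-1)$, where $u\in J$, $v\notin J$ and so $d_u\ge d_v$. Hence its sorted version majorizes $\bm z$. By Lemma~\ref{lem:berger}, $\bm z$ is graphic and $J$ is a most likely neighborhood.

Let $K=\lceil6\log_2n\rceil$, and fix an integer $f\ge2K$. Fix a family of pairwise disjoint $f$-wide intervals of maximum cardinality, and call its members \textbf{windows}. Let $\Omega_\varphi=\{G:f_b(G)\le\varphi\}$.

We may assume $\emptyset\ne J\ne[m]$, since otherwise the cost vanishes. In a realization $G$, let $u_0\in[m]$ be the first non-neighbor and $v_0$ the last neighbor of $b$. Let $R$, $R_+$ and $R_-$ be the numbers of windows contained in
\[
[u_0,v_0],\qquad(\max J,\,v_0],\qquad[u_0,\,\min([m]\setminus J)),
\]
respectively. Between $\min([m]\setminus J)$ and $\max J$, the sequence $\bm z$ takes at most two values. So Lemma~\ref{lem:wide} gives
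\begin{equation}\label{eq:R}
R\le R_++R_-+C.
\end{equation}

\subsection{Estimating the cost}

\begin{lemma}\label{lem:cost}
If $G\in\Omega_f$, then $\cost_b(G)\le Cf(1+R)\log^4n$.
\end{lemma}
\begin{proof}
Let $S=N_G(b)$, and let $\bm y$ be the sorted version of $\bm d-\one_S$. The cost is $\log(|\cG(\bm z)|/|\cG(\bm y)|)$.

\medskip\noindent\emph{Where the partial sums differ.}
If $T$ is a set of $t$ vertices carrying the largest entries of $\bm d-\one_S$, then
\[
y[t]-z[t]\le|J\cap T|-|S\cap T|\le f .
\]
Suppose $y[t]>z[t]$. Since $|S|=|J|$, there are $v\in S\setminus T$ and $u\in T\setminus S$. The sequences $\bm d-\one_S$ and $\bm z$ differ by at most $1$ in each entry, before and after sorting. Hence $z_v\le z_t+2$ and $z_u\ge z_t-2$. By Lemma~\ref{lem:wide}, each of the possibly empty intervals $(v,t]$ and $(t,u]$ contains at most five windows.

Apply this to the least and the greatest such $t$, say $t_-$ and $t_+$. As $u_0\le u$ and $v\le v_0$, at most $R+C$ windows meet $(t_-,t_+]$. The family of windows has maximum cardinality, so
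\begin{equation}\label{eq:packing}
(t_-,t_+]\text{ contains at most }R+C\text{ disjoint $f$-wide intervals.}
\end{equation}

\medskip\noindent\emph{One step from $\bm z$ towards $\bm y$.}
Let $\bm z\preceq\bm x\preceq\bm y$ with $\bm x\ne\bm y$. Let $\delta=\max_t(y[t]-x[t])$, and let $Q\subseteq[t_-,t_+]$ be the set where the maximum is attained. We claim that there is a sequence $\bm x\preceq\bm x^+\preceq\bm y$ such that $x^+[t]>x[t]$ on at least half of $Q$, and
\begin{equation}\label{eq:step}
|\cG(\bm x^+)|\ge n^{-4L}|\cG(\bm x)|,\qquad L=C\,\frac f\delta\,(1+R)\log n .
\end{equation}
This implies the lemma: $O(\log n)$ such steps decrease $\delta$, and $\sum_{\delta\le n}f/\delta=O(f\log n)$.

By Lemma~\ref{lem:perturb}, every $t\in Q$ satisfies
\begin{equation}\label{eq:kx}
k_x(t)\ge\max\{\delta,\ k(t)-2f\}\ge\frac\delta{4f}\,(k(t)+f).
\end{equation}
Fix $Z\in\cG(\bm x)$. A \emph{transfer} with pivot $c$ replaces an edge $cv$ of $Z$ by a non-edge $cu$, where $u<v$. It \emph{covers} the integers in $[u,v)$, which are those whose partial sums it increases. A vertex has a positive term in~\eqref{eq:slack} exactly if it is the pivot of a transfer covering $t$. So every $t\in Q$ can be covered.

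We cover $Q$ greedily. Let $t_1=\min Q$. Given $t_i$, choose a transfer covering $t_i$, with interval $[u_i,v_i)$, such that $v_i$ is as large as possible. Let $t_{i+1}$ be the least element of $Q$ that is at least $v_i$, if there is one. Suppose this produces $\ell$ transfers. By the greedy choice, every transfer covering $t_i$ has $u>t_{i-1}$ and $v\le t_{i+1}$, whenever these points are defined.

Consequently, a vertex $c$ with a positive term in~\eqref{eq:slack} at $t_i$ is adjacent to all of $[t_{i-1}]\setminus\{c\}$, and to no vertex beyond $t_{i+1}$. Its term is at most $\min\{x_c-t_{i-1}+1,\ t_{i+1}-x_c\}$. Thus $k_x(t_i)\le\area_x(t_{i-2},t_{i+2})$ for $3\le i\le\ell-2$. No point lies in more than four of the open intervals $(t_{i-2},t_{i+2})$. So for $j<j'$,
\begin{equation}\label{eq:areas}
\sum_{i=j+2}^{j'-2}k_x(t_i)\le4\area_x(t_j,t_{j'})\le4\area(t_j,t_{j'})+8f .
\end{equation}

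Let $C_1$ be a large constant. The values $k(t)+f$ fall into $O(\log n)$ ranges $[w,2w)$ with $w\ge f$. Hence among any $C(f/\delta)\log n$ consecutive points $t_i$, at least $C_1f/\delta$ belong to the same range. Let $t_j$ and $t_{j'}$ be the first and the last of these. By~\eqref{eq:kx}, the left side of~\eqref{eq:areas} is at least $(C_1/4-1)w$. For large $C_1$ we get $\area(t_j,t_{j'})\ge512w$, so $(t_j,t_{j'}]$ is $f$-wide. Now~\eqref{eq:packing} shows that $\ell\le L$.

Two chosen transfers conflict if they delete the same edge or add the same edge. The $v_i$ are distinct, and so are the $u_i$. Hence the conflict graph is a union of two matchings, and it is bipartite. One of its two classes covers at least half of $Q$, and the transfers in that class can be applied simultaneously.

There are at most $n^{4L}$ possible lists of transfers. So a single list is applied to at least $n^{-4L}|\cG(\bm x)|$ of the graphs $Z$, and it maps them injectively to realizations of one sequence. Let $\bm x'$ be the sorted version of this sequence, and define $x^+[t]=\min\{x'[t],y[t]\}$. This function is concave and non-decreasing, so $\bm x^+$ is non-increasing and non-negative. Sorting does not decrease partial sums, so $\bm x\preceq\bm x^+$, with strict inequality on the covered part of $Q$. Finally $\bm x^+\preceq\bm x'$, and Lemma~\ref{lem:berger} gives~\eqref{eq:step}.
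\end{proof}

\subsection{Shortening long edges}

The next proof is a switching argument in the sense of McKay~\cite{mckay}, with the realizations weighted by $h^2$.

\begin{lemma}\label{lem:long}
For every $h$ and either sign,
\[
\bE\big[h^2\one_{\Omega_f}(R_\pm-3K)^+\big]\le n^{-3}\,\bE h^2+\frac Cf\,\cE(h).
\]
\end{lemma}
\begin{proof}
Complement every graph and reverse the order of $[m]$. This replaces $J$ by $[m]\setminus J$ and $z_c$ by $m-1-z_c$. It preserves the areas and, by~\eqref{eq:slack}, the slacks, and it interchanges $R_+$ and $R_-$. So it suffices to consider $R_+$.

Let $W_i=(s_i,s_i']$, $i=1,2,\dots$, be the windows beyond $\max J$, from left to right. Note that $s_i\ge d_b$. Put
\[
U_i=\{b\}\cup\{u\in[m]:r_u\le s_i\},\qquad Y_i=\{y\in[m]:s_i<r_y\le s_i'\}.
\]
Let $\cE_i$ be the part of $\cE(h)$ that comes from switches involving a vertex of $W_i\cup Y_i$. The sets $W_i$ are disjoint, and so are the sets $Y_i$. Hence $\sum_i\cE_i\le8\cE(h)$.

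Fix a window $W_\ell$ and let $V=\{v\in[m]:v\ge s_\ell'\}$. If $R_+\ge\ell$, then $b$ has a neighbor in $V$. Write $e(X,X')$ for the number of adjacent ordered pairs in $X\times X'$. We claim that for $i<\ell$ and $\varphi\le2f-2$,
\begin{equation}\label{eq:half}
\bE\big[h^2\one_{\Omega_\varphi}\,e(U_i\setminus W_i,V\setminus Y_i)\big]
\le\frac12\,\bE\big[h^2\one_{\Omega_{\varphi+2}}\,e(Y_i,V)\big]+\frac Cf\,\cE_i .
\end{equation}
While proving this we drop the index $i$. Let $\kappa=k(s)+k(s')+f$, so that $\area(s,s')\ge128\kappa$.

\medskip\noindent\emph{Choosing partner edges.}
Let $G\in\Omega_{2f}$. Call a pair $(c,j)$ of distinct vertices of $G-b$ \emph{irregular at $t$} if either $r_c\le t<j$ and $cj$ is an edge, or $j\le t<r_c$ and $cj$ is a non-edge. If $\bm d'$ is the degree sequence of $G-b$, then the number of such pairs is
\[
\sum_{r_c\le t}d'_c+\sum_{r_c>t}|[t]\setminus\{c\}|-\sum_{j\le t}d'_j\ \le\ k(t)+\|\bm d'-\bm z\|_1\ \le\ k(t)+2f .
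\]
Since $W\cap J=\emptyset$, the vertex $b$ has at most $2f$ neighbors in $W$. It follows that
\begin{equation}\label{eq:UW}
e(U,W)\le k(s)+4f\le4\kappa .
\end{equation}
Moreover, $\sum_{y\in Y}(z_y-s)\ge\area(s,s')$, and therefore $e(Y,W)\ge\area(s,s')-k(s')-4f$.

A vertex $y\in Y$ has at most $r_y-s+2$ neighbors in $W$, plus one for each pair $(y,j)$ that is irregular at $s$. A vertex $x\in W$ has at most $r_x-\rho(s')+2$ neighbors in $Y$, plus one for each pair $(c,x)$ that is irregular at $s'$.

Let $u\in U$ and $v\in V$. The order of the vertices and $d_b\le s$ give
\[
d_y-d_u\ge\max\{0,\ r_y-s-2\},\qquad d_x-d_v\ge\max\{0,\ r_x-r_v-2\}.
\]
Also $r_v<\rho(s')$, by Lemma~\ref{lem:wide} applied to $W_\ell$. We discard at most one adjacent pair of $Y\times W$ for each of the irregular pairs just mentioned. This leaves a set $\Pi(G)$ of at least $\area(s,s')-8\kappa\ge64\kappa$ adjacent pairs such that, for all $u\in U$ and $v\in V$,
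\begin{equation}\label{eq:degrees}
\begin{aligned}
&\text{each $y\in Y$ is the first vertex of at most $6(d_y-d_u+1)$ pairs,}\\
&\text{each $x\in W$ is the second vertex of at most $6(d_x-d_v+1)$ pairs.}
\end{aligned}
\end{equation}

\medskip\noindent\emph{The switching.}
Take $G\in\Omega_\varphi$, an adjacent pair $(u,v)\in(U\setminus W)\times(V\setminus Y)$, and $(y,x)\in\Pi(G)$. The four vertices are distinct. We define a random $G'\in\Omega_{\varphi+2}$ that contains both $ux$ and $yv$.
\begin{itemize}
\item \textbf{Case 1}: both are edges of $G$. Let $G'=G$.
\item \textbf{Case 2}: neither is an edge. Replace $uv,yx$ by $ux,yv$.
\item \textbf{Case 3}: only $ux$ is an edge. Then $v\in P_{uy}$, so $|P_{yu}|\ge d_y-d_u+1$. Choose $w\in P_{yu}$ uniformly, and replace $uv,yw$ by $uw,yv$.
\item \textbf{Case 4}: only $yv$ is an edge. Then $|P_{xv}|\ge d_x-d_v+1$. Choose $w\in P_{xv}$ uniformly, and replace $vu,xw$ by $vw,xu$.
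\end{itemize}

Fix $G'$ and $u,v,x,y$. In each case, the probabilities of obtaining $G'$ from the various graphs $G$ add up to at most $1$. In Case~3 this holds because $G$ is determined by $w\in P_{uy}(G')$, and $|P_{uy}|\le|P_{yu}|$ throughout the $uy$-fiber. Case~4 is symmetric.

Next, fix a switch. By~\eqref{eq:degrees}, its probabilities add up to $O(1)$ over all choices of $u,v,x,y$. Every switch that is used involves $x$ or $y$.

Now sum the inequality $h(G)^2\le2h(G')^2+2(h(G)-h(G'))^2$ over all choices:
\[
64\kappa\,\bE\big[h^2\one_{\Omega_\varphi}\,e(U\setminus W,V\setminus Y)\big]
\le8\,\bE\big[h^2\one_{\Omega_{\varphi+2}}\,e(U,W)\,e(Y,V)\big]+C\cE_i .
\]
With~\eqref{eq:UW} and $\kappa\ge f$, this proves~\eqref{eq:half}.

\medskip\noindent\emph{Iteration.}
Let $i+3\le\ell$. For every $(u,v)\in U_i\times V$ there is $j\in\{i,i+1,i+2\}$ with $u\in U_j\setminus W_j$ and $v\notin Y_j$. The three sets $Y_j$ are disjoint subsets of $U_{i+3}$. Adding~\eqref{eq:half} for these three windows gives
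\[
\bE\big[h^2\one_{\Omega_\varphi}e(U_i,V)\big]\le\frac12\,\bE\big[h^2\one_{\Omega_{\varphi+2}}e(U_{i+3},V)\big]+\frac Cf(\cE_i+\cE_{i+1}+\cE_{i+2}).
\]
For $\ell>3K$, apply this $K$ times, starting from $i=\ell-3K$ and $\varphi=f$. This is allowed because $f+2K\le2f$. As $b\in U_i$ and $e(U_\ell,V)\le n^2$, we obtain
\[
\bE\big[h^2\one_{\Omega_f}\one_{R_+\ge\ell}\big]\le2^{-K}n^2\,\bE h^2+\frac Cf\sum_{j=0}^{3K-1}2^{-j/3}\,\cE_{\ell-3K+j}.
\]
Summing over the at most $n$ values of $\ell>3K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Let $f$ run through $2K,4K,8K,\dots$, up to the first value that is at least $n$. For each $G$, use Lemma~\ref{lem:cost} with the least such $f\ge f_b(G)$. Then $f\le2f_b(G)+2K$. By~\eqref{eq:R},
\[
\cost_b\le C\log^4n\,\Big(K(f_b+K)+\sum_f f\,\one_{\Omega_f}\big[(R_+-3K)^++(R_--3K)^+\big]\Big),
\]
where each term of the sum uses the windows belonging to its own $f$. Multiply by $h^2$, take expectations, and apply Lemma~\ref{lem:long} to each of the $O(\log n)$ values of $f$.
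\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
We prove $\Ent(g^2)\le C_2|A|\log^6n\cdot\cE(g)$ by induction on $|A|$, for a large constant $C_2$. If $|A|\le1$, or if there are fewer than four vertices, then the realization is unique and there is nothing to prove.

For $b\in A$ let $F_b=\bE[g^2\mid N(b)]$. The chain rule gives
\begin{equation}\label{eq:chain}
\Ent(g^2)=\Ent(F_b)+\bE\big[\Ent(g^2\mid N(b))\big].
\end{equation}
Given $N(b)=S$, the graph $G-b$ is a uniform realization of $\bm d-\one_S$. This is a degree sequence of the same kind, with $A\setminus\{b\}$ in the role of $A$, and its switches are the switches of $G$ that avoid $b$. By induction, the last term of~\eqref{eq:chain} is at most $C_2(|A|-1)\log^6n\cdot\cE(g)$. It remains to find $b\in A$ with $\Ent(F_b)\le C_2\log^6n\cdot\cE(g)$.

Let $h=g-\bE g$ and $u=\sqrt{F_b}-|\bE g|$. The conditional triangle inequality gives $u^2\le\bE[h^2\mid N(b)]$. Since $u$ is a function of $N(b)$, we also have $u^2\mu_b(N(b))\le\bE u^2$. By Lemma~\ref{lem:rothaus},
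\begin{align*}
\Ent(F_b)&\le2\bE u^2+\bE\Big[u^2\log\frac1{\mu_b(N(b))}\Big]\\
&\le\Big(2+\log\frac1{\mu_b(J_b)}\Big)\Var(g)+\bE[h^2\cost_b].
\end{align*}
As $J_b$ is a most likely value, $\log(1/\mu_b(J_b))$ is at most the Shannon entropy of $N(b)$. This entropy is at most $(1+\bE f_b)\log n$, because $f_b$ takes at most $n$ values, and given $f_b$ there are at most $n^{f_b}$ neighborhoods.

Take $\lambda$ and $M$ from Lemma~\ref{lem:thin}. Apply Lemma~\ref{lem:vertex}, note that $\cE(h)=\cE(g)$, and average over $b\in M$:
\[
\frac1{|M|}\sum_{b\in M}\Ent(F_b)\le C\log^6n\,\big(\lambda\Var(g)+\cE(g)\big)\le C\log^6n\cdot\cE(g).
\]
The last constant does not depend on $C_2$, so some $b\in M$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:dsc} with Theorem~\ref{thm:lsi} and~\eqref{eq:gap}. We have $\theta^{-1}=O(n^4)$ and $\log\log(3|\cG(\bm d)|)=O(\log n)$.
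\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Relationship to prior results}

Inequality~\eqref{eq:gap} is a direct consequence of~\cite{fqw,oai}, and it already lowers the unconstrained bound from $n^8$ to $n^6$. Our contribution is the step below $n^6$, which by Section~\ref{sec:examples} cannot come from a better worst-case gap.

Arguments based on stability assume that a small change of the degrees changes the number of realizations by at most a polynomial factor. Lemmas~\ref{lem:cost} and~\ref{lem:long} replace this assumption. A large change of the count requires many wide intervals, and each wide interval supplies its own switches to pay for it.

\subsection{Other proposal rules}

Theorem~\ref{thm:lsi} does not depend on how switches are proposed. A lazy symmetric chain that performs every available switch with probability at least $\theta'$ mixes in $O(n\log^7n/\theta')$ steps. For the usual chain that picks two of the $|E|$ edges at random, this is $O(|E|^2n\log^7n)$.

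For the swap chain of~\cite{fqw} on $r\times s$ binary matrices with $r\le s$, the bipartite part of Theorem~\ref{thm:lsi} gives $O(r^3s^2\log^7s)$ in place of $O(r^3s^3)$. The worst-case relaxation time of that chain is $\Theta(r^2s^2)$, see~\cite{fqw}. So the dependence of our bound on $s$ is optimal up to logarithmic factors.

\subsection{Possible generalizations}

The remaining factor $n$ has a single source: each exposed vertex is charged to the whole of $\cE(g)$. We expect that the first example of Section~\ref{sec:examples} is the slowest one.

\begin{conjecture}
On every graphic degree sequence of length $n$, the switch Markov chain mixes in $O(n^4\log n)$ steps.
\end{conjecture}

\end{document}
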